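\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
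\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Basic sets in the defining characteristic]{Basic sets for symplectic and odd orthogonal groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C20, 20C33; Secondary 05E05}
\keywords{Basic sets, character tables, symplectic groups, orthogonal groups, defining characteristic, symmetric functions.}

\begin{abstract}
For every $n$ and every power $q$ of an odd prime $p$ we construct a $p$-basic set of ordinary irreducible characters for $\Sp_{2n}(q)$ and for $\SO_{2n+1}(q)$. Its members are labelled by families of partitions in which certain parts are forbidden. With known results for the other primes, this proves Hiss's basic set conjecture for these groups. We also obtain basic sets on the non-semisimple classes and determinant formulae for the corresponding submatrices of the character table.
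\end{abstract}

\maketitle

\section{Introduction}

A \emph{$p$-basic set} of a finite group $G$ is a subset of $\Irr(G)$ whose restrictions to the $p$-regular classes form a $\Z$-basis of $\Z\IBr(G)$. Hiss has conjectured that one always exists (see \cite{BG2}). This problem lies behind the work of Bessenrodt and Olsson \cite{BO}, who found basic sets on various unions of classes of the symmetric groups and showed that the complement of a basic set is a basic set on the complementary classes.

The conjecture is known for $p$-soluble groups, for the symmetric and alternating groups and their double covers \cite{JK,BG1,BG2}, and for blocks with one simple module \cite{MNS}. For groups of Lie type in non-defining characteristic it is known in many cases \cite{GH,G2,G3,KT,De,Ch}. The defining characteristic is different. The decomposition numbers are unknown in general, and Lusztig series give no finer partition into blocks than central characters do. The closest published work that we know is Brunat's \cite{Bru}, on general linear groups of small rank.

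Here we settle the defining characteristic for the groups
$$\Sp_{2n}(q),\qquad \PSp_{2n}(q),\qquad \SO_{2n+1}(q)\qquad (q \text{ odd}),$$
with no restriction on the rank or on the size of the field (Theorem~\ref{thm:main} and Corollary~\ref{cor:hiss}). We do not prove the conjecture in general. In particular, we do not treat even $q$, orthogonal groups of even dimension, or the groups $\Omega_{2n+1}(q)$ and their covers.

No decomposition numbers are used. We record the scalar products of a character with many virtual projective characters in a single power series. For all $n$ together these series span a ring, and generators of this ring can be recognized from their linear terms, which are periodic functions on $\Z$. The passage from monomials in the generators to irreducible characters rests on the unitriangular relation between Schur functions and complete symmetric functions, as in \cite[Section 3]{BO}. For the general linear groups an analogous ring was studied by Carlisle and Kuhn and by P\'erennou; see \cite{P}.

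The paper is arranged as follows. Section~\ref{sec:exact} is elementary and solves an interpolation problem for periodic functions. In Section~\ref{sec:series} we introduce the power series and the characters we need. Section~\ref{sec:ring} gives a monomial basis of the ring, and in Section~\ref{sec:basic} we construct the basic sets. Section~\ref{sec:appl} contains applications to the other primes and to complementary submatrices of the character table.

\section{Exact sets for periodic functions}\label{sec:exact}

For a field $\F$ let $V(a)$ be the space of functions $\Z\to\F$ with period $a$. For a finite set $\cD$ of positive integers put $V(\cD)=\sum_{a\in\cD}V(a)$. Now $V(a)$ is the kernel of $x^a-1$, where $x$ acts as the shift. Sums and intersections of such kernels correspond to least common multiples and greatest common divisors in $\F[x]$. Hence
\begin{equation}\label{eq:gcd}
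V(N)\cap V(\cD)=V(\{\gcd(N,a)\mid a\in\cD\}).
\end{equation}

Let $\Gamma$ be a group acting on $\Z/N$ through units, and let $\cD$ be a set of divisors of $N$. We call $Y\subseteq\Z/N$ \emph{exact} if the restriction map $V(\cD)^\Gamma\to\F^Y$ is bijective for every field $\F$. The following lemma is similar in spirit to the construction of integral bases for subfields of cyclotomic fields in \cite{Bre}.

\begin{lemma}\label{lem:exact}
An exact set always exists. If $N$ is even and its $2$-part divides a member of $\cD$, then there is one containing $0$ and $N/2$.
\end{lemma}

\begin{proof}
We may assume $\Gamma\le(\Z/N)^\times$, and we use induction on $N$, the case $N=1$ being trivial. Write $N=r^bN'$, where $r$ is the largest prime divisor of $N$ and $r\nmid N'$. Let $\Gamma=\Gamma_r\times\Gamma'$ with $\Gamma_r$ the Sylow $r$-subgroup. Then $\Gamma_r$ acts trivially on $\Z/N'$.

Let $O_j$ be the set of $\Gamma_r$-orbits on $\Z/r^j$, for $0\le j\le b$. An element of $\Gamma'$ fixing a nonzero member of $O_j$ is $1$ modulo $r$, so it acts trivially on $\Z/r^b$. Therefore the projections $O_j\to O_{j-1}$ have $\Gamma'$-equivariant sections taking $0$ to $0$. Call $x\in O_j$ \emph{new} if $j=0$ or $x$ is not in the image of the section. Let $\hat x\in O_b$ be its iterated lift, and let $1_x$ be the indicator function of its preimage in $\Z/r^b$. The $1_x$ with $x$ new in $O_0,\dots,O_j$ form a basis of $V(r^j)^{\Gamma_r}$.

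Let $\cD_j$ consist of the $r'$-parts of the members of $\cD$ divisible by $r^j$. Then $V(\cD)=\sum_jV(r^j)\otimes V(\cD_j)$, and the $V(\cD_j)$ decrease with $j$. Taking a basis adapted to this flag, we see that the elements of $V(\cD)^{\Gamma_r}$ are the sums
$$v=\sum_{x\text{ new}}1_x\otimes v_x,\qquad v_x\in V(\cD_j)\ \text{ for }x\in O_j .$$
Such a $v$ is $\Gamma'$-invariant if and only if $v_{\gamma x}=\gamma v_x$ for all $\gamma\in\Gamma'$. For a representative $x\in O_j$ of each $\Gamma'$-orbit of new elements, choose an exact set $Y_x$ for $(N',\Gamma'_x,\cD_j)$ and a point of $\hat x$, again written $\hat x$. Put $Y=\bigcup_x\{\hat x\}\times Y_x$. The function $v(\hat x,\cdot)$ is $v_x$ plus terms $v_{x'}$ with $x'\in O_i$, $i<j$. So restriction to $Y$ is block triangular with bijective diagonal blocks.

For the last assertion, note that $Y$ contains $\{0\}\times Y_x$ for the element $x$ of $O_0$. This reduces us to $N=2^b\in\cD$, where an exact set meets every orbit.
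\end{proof}

From now on $q$ is a power of an odd prime $p$, and
$$Q=\pm q\quad\text{is chosen with}\quad Q\equiv1\pmod 4 .$$
Let $\Gamma$ be generated by multiplication by $q$ and by $-1$. An element $y\in\Q/\Z$ of order prime to $p$ is \emph{generic} if $y\ne0,\frac12$. Its \emph{level} is the pair $(d,\eps)$, where $d\ge1$ is minimal with $Q^dy=\eps y$ for a sign $\eps$. We call $d=d(y)$ the \emph{degree} and $\eps$ the \emph{type} of $y$. The orbit $\Gamma y$ has $2d$ elements, and we often identify $y$ with its orbit. Levels are ordered by $(1,-)<(1,+)<(2,-)<(2,+)<\cdots$.

Put $N_{d,\eps}=|Q^d-\eps|$, so that $N_{d,+}\equiv0$ and $N_{d,-}\equiv2\pmod4$. We write $N$ when the level is clear. A generic $y$ satisfies $N_{d,\eps}\,y=0$ if and only if its level $(e,\eps')$ is a \emph{sublevel} of $(d,\eps)$, which means that $e\mid d$ and $(\eps')^{d/e}=\eps$. Let $\cD_{d,\eps}$ consist of $2$ and the numbers $N_{e,\eps'}$ for the proper sublevels. We call $k\in\Z/N_{d,\eps}$ \emph{primitive} if $k/N$ has level $(d,\eps)$. Equivalently, the order of $k$ divides no member of $\cD_{d,\eps}$.

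\begin{prop}\label{prop:Y}
There are generic elements $y_m$ of level $(m,+)$, for $m\ge1$, and exact sets $Y_{d,\eps}$ for $(N_{d,\eps},\Gamma,\cD_{d,\eps})$, for $d\ge2$, such that $y_dN\in Y_{d,+}$ and the non-primitive elements of $Y_{d,\eps}$ are precisely
\begin{enumerate}[{\rm(a)}]
\item $0$ and $N/2$, if $\eps=-$;
\item $N/2$, if $\eps=+$ and $d$ is odd;
\item $N/2$ and $y_mN$, if $\eps=+$ and $d=2m$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $y_1=1/N_{1,+}$ and proceed by induction on $d$. We shall see that $Y_{d,+}$ contains a primitive element, which then defines $y_d$. Since $q$ is odd, Zsigmondy's theorem \cite{Z} gives for each $k\ge3$ a prime modulo which $Q$ has order $k$.

In cases (a) and (b), Lemma~\ref{lem:exact} gives an exact set containing $0$ and $N/2$. Let $r$ be a prime modulo which $Q$ has order $2d$ or $d$, respectively. It divides $N$ but no member of $\cD_{d,\eps}$. So we may alter the $r$-components of the points without losing exactness. We make them nonzero for all points other than those listed. These points become primitive, and in case (b) the former point $0$ is one of them.

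In case (c) put $A_\pm=N_{m,\pm}$, so that $N=A_+A_-$ and $\gcd(A_+,A_-)=2$. We may replace $\cD_{d,+}$ by the set consisting of $A_+$, $A_-$ and the numbers $N_{d/\ell,+}$ for the odd primes $\ell\mid m$. Let $\Delta$ be the bipartite graph whose vertices are the $\Gamma$-orbits on $\Z/A_+$ and on $\Z/A_-$, and in which each $k\in\Z/N$ is an edge joining its two residues. It has an even and an odd component, and both are complete bipartite.

Let $U=V(A_+)+V(A_-)$. If $u=u_++u_-\in U$ is $\Gamma$-invariant, then so are $u_\pm$. Indeed, $u_+-\gamma u_+=\gamma u_--u_-$ has period $2$ and vanishes at $0$ and at the odd number $A_-/2$. It follows that $U^\Gamma$ restricts bijectively to the functions on any spanning forest of $\Delta$.

Delete from $\Delta$ the two zero vertices $o_\pm$. Call the remaining graph $\Delta^\circ$ and its edges \emph{inner}. It still has two components (if $A_-=2$, the even one is a single vertex). The edge $N/2$ joins $o_+$ to $o_-$, and the edge $y_mN$ joins $o_-$ to the nonzero residue $\pm2y_mA_+$. So for each spanning forest $T$ of $\Delta^\circ$, the set $T\cup\{N/2,y_mN\}$ is a spanning forest of $\Delta$. Note that $T$ contains an odd edge. If $m$ is a power of $2$, then $V(\cD_{d,+})=U$ and the inner edges are primitive, so we are done.

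Otherwise $m\ge3$. Choose primes modulo which $Q$ has orders $m$ and $2m$. In our set of divisors the first divides only $A_+$ and the second only $A_-$. Write $k=(k',\alpha,\beta)$, where $\alpha$ and $\beta$ are the primary components at these two primes and $k'\in\Z/N'$ is the rest. An inner edge with $(\alpha,\beta)\ne(0,0)$ is primitive.

Let $\cD'$, $U'$ and $\Delta'$ be obtained by removing the two primes from all moduli, and let $Y'$ be exact for $(N',\Gamma,\cD')$. No nonzero element of $(U')^\Gamma$ vanishes on $Y'$, so $Y'$ contains a spanning forest $T'$ of $\Delta'$. For fixed $k'\in T'$, the inner edges $(k',\alpha,\beta)$ with $(\alpha,\beta)\ne(0,0)$ connect all vertices of $\Delta^\circ$ lying over the two ends of $k'$. Hence we can form a spanning forest $T$ of $\Delta^\circ$ from such edges. Fix $\alpha_0,\beta_0\ne0$ and put
$$S=\{(k',\alpha_0,\beta_0)\mid k'\in Y'\setminus T'\},\qquad Y=T\cup S\cup\{N/2,\,y_mN\}.$$

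If $v\in V(\cD_{d,+})^\Gamma$, then $k\mapsto v(k)-v(k',0,0)$ lies in $U^\Gamma$. Thus $V(\cD_{d,+})^\Gamma$ consists of the functions $u(k)+h(k')$, where $u\in U^\Gamma$ and $h\in V(\cD')^\Gamma$ vanishes on $T'$. The pairs $(u,h)$ form a space of dimension $|T|+2+|S|$. Suppose that $u+h$ vanishes on $Y$. Then $u$ vanishes on $T$, and so on all inner edges, including those in $S$. Hence $h$ vanishes on $Y'$, so $h=0$. Now $u$ vanishes on a spanning forest of $\Delta$, so $u=0$. Thus $Y$ is exact.
\end{proof}

We fix these sets. Let $\Pi$ be the set of orbits of the elements $k/N$, where $k$ is a primitive element of some $Y_{d,\eps}$. Then $y_m\in\Pi$ for $m\ge2$, and $\Pi$ has no element of degree~$1$.

\section{Characters and their power series}\label{sec:series}

Let $G=G_n$ be $\Sp_{2n}(q)$ or $\SO_{2n+1}(q)$; we speak of the \emph{symplectic} and the \emph{orthogonal} case. The $p$-regular classes are the semisimple classes, and their number $l_n$ is $q^n$ or $q^n+q^{n-1}$, respectively. We refer to \cite{DM} for Deligne--Lusztig theory and to \cite{M} for symmetric functions.

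We identify $\overline{\F}_p^\times$ with a group of complex roots of unity. With indeterminates $\xi_i$ put
$$g(t)=\xi_0+\sum_{i\ge1}\xi_i\,(t^i+t^{-i}).$$
If the semisimple part of $x\in G$ has eigenvalues $t_1^{\pm1},\dots,t_n^{\pm1}$ (and an extra $1$ in the orthogonal case), let $f(x)=\prod_ig(t_i)$. The coefficients of $f$ are the Brauer lifts of orbit sums of weights, so they are virtual characters. For a virtual character $\chi$ we thus get a homogeneous power series $\langle f,\chi\rangle$ of degree $n$ with integer coefficients. We put
$$\Psi(\chi)=\langle f,\chi\rangle\qquad\text{or}\qquad\Psi(\chi)=\bigl(\langle f,\chi\rangle,\langle f,\nu\chi\rangle\bigr)$$
in the two cases, where $\nu$ is the linear character of order $2$ given by the spinor norm. Pairs are multiplied componentwise.

Since $f$ depends only on semisimple parts, \cite[Chapter 12]{DM} shows that $f$ is uniform, that $\langle f,R_T^G(\theta)\rangle=\langle f|_T,\theta\rangle$, and that $Df=\St\cdot f$. Here $D$ is Alvis--Curtis duality. In particular, \emph{$\Psi(\chi)$ depends only on the restriction of $D\chi$ to the semisimple classes.}

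The maximal tori of $G$ are products of cyclic groups $T_{d,\eps}$ of order $N_{d,\eps}$, in which $t$ has the eigenvalues $t^{\pm q^j}$, $0\le j<d$. On each such factor $\nu(t)=t^{N/2}$, and we use this notation in the symplectic case as well. For $t\in T_{d,\eps}$ let $F_{d,\eps}(t)$ be $\prod_{j<d}g(t^{q^j})$ in the symplectic case, and this product times $(1,\nu(t))$ in the orthogonal case. Write
$$F_{d,\eps}(t)=\sum_{k\in\Z/N}P_{d,\eps}(k)\,t^k .$$
Then $P_{d,\eps}$ is $\Gamma$-invariant. If $\theta$ is the character $(t_i)\mapsto\prod t_i^{k_i}$ of $T=\prod T_{d_i,\eps_i}$, then
\begin{equation}\label{eq:DL}
\Psi(R_T^G(\theta))=\prod_iP_{d_i,\eps_i}(k_i).
\end{equation}
The corresponding semisimple element of the dual group has the eigenvalues $\pm q^jk_i/N_{d_i,\eps_i}$, written additively. For $y$ generic of level $(e,\eps)$ we put
$$p_m(y)=P_{em,\eps^m}(yN_{em,\eps^m}).$$
We write $h_m(y)$ and $s_\la(y)$ for the complete and Schur functions with these power sums.

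Next we select some unipotent characters. Let $H$ be $\SO_{2m+1}(q)$ or $\Sp_{2m}(q)$, with Weyl group $W_m$. If $w\in W_m$ has cycles of lengths $d_i$ and signs $\eps_i$, let $R_w=R_T^H(1)$ with $T=\prod T_{d_i,\eps_i}$. This torus has type $w$ if $Q=q$ and type $-w$ if $Q=-q$. For a unipotent character $\rho$ of $H$ put
$$\ch\rho=\frac1{|W_m|}\sum_{w\in W_m}\langle\rho,R_w\rangle\prod_i\pi_{d_i,\eps_i},$$
a polynomial in indeterminates $\pi_{d,\eps}$.

\begin{lemma}\label{lem:unip}
Let $a+|\la|=m$. There is a unipotent character $\rho_{a,\la}$ of $H$ such that the substitution
$$\pi_{d,+}=z^d+2p_d[X],\qquad\pi_{d,-}=z^d$$
takes $\ch\rho_{a,\la}$ to $\pm h_a[X+z]\,s_\la[X]$.
\end{lemma}

\begin{proof}
Let $Q=q$. After the substitution, the coefficient of $x^\mu z^b$ in $\prod_i\pi_{d_i,\eps_i}$ is the value at $w$ of the permutation character on the cosets of $S_\mu\times W_b$. So the corresponding coefficient of $\ch\rho$ is $\langle\rho,R_L^H(1)\rangle$, where $L$ is the split Levi subgroup with this Weyl group. If $\rho$ is the principal series character attached to $\varphi\in\Irr(W_m)$, this number is the multiplicity of $\varphi$ in the permutation character. We may therefore replace $\langle\rho,R_w\rangle$ by $\varphi(w)$. For $\varphi$ labelled by $(\alpha;\beta)$ the result is $s_\alpha[X+z]\,s_\beta[X]$, by \cite[I, Appendix B]{M}. Take $(\alpha;\beta)=((a);\la)$.

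For $Q=-q$ it suffices to know that replacing $w$ by $-w$ permutes the functions $w\mapsto\langle\rho,R_w\rangle$ up to sign. This is Ennola duality \cite{BMM,DL}, and we recall the argument. By \cite[4.5, 4.23]{L}, a family determines a set $E$ of $2k+1$ integers. Its unipotent characters $\rho_M$ are labelled by the subsets $M\subseteq E$ of even size. Its Weyl group characters $\varphi_{M'}$ are labelled by some of these subsets, and $\rho_M$ has multiplicity $2^{-k}(-1)^{|M\cap M'|}$ in the almost character of $\varphi_{M'}$. The symbol of $\varphi_{M'}$ arises from the special one by moving the entries in $M'$ to the other row. The element $-1$ acts on $(\alpha;\beta)$ by $(-1)^{|\beta|}$. Up to a sign depending only on the family, this is $(-1)^{|M'\cap M_0|}$. Here $M_0$ is the set of odd entries or the set of even entries of $E$, whichever has even size. So the permutation $M\mapsto M\triangle M_0$ has the required property.
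\end{proof}

Let $U_{a,\la}$ be obtained from $\pm\ch\rho_{a,\la}$ by substituting $\pi_{d,\eps}=P_{d,\eps}(0)$. The sign is chosen to cancel the one in the lemma. In the orthogonal case let $Z_b=\Psi(\nu)$, computed for $G_b$. In both cases put $Z_0=1$.

A \emph{label} of size $n$ is a tuple $\bm=(a,b,\la,(\la_y))$, with integers $a,b\ge0$, a partition $\la$, and a partition $\la_y$ for each generic orbit $y$, such that
$$a+b+|\la|+\sum_yd(y)\,|\la_y|=n .$$
In the symplectic case we require $b=0$. Let $s$ be the semisimple element of the dual group in which $y$ has multiplicity $|\la_y|$ and the eigenvalue $-1$ has multiplicity $2b$, all other eigenvalues being $1$. Its centralizer is connected. It is the product of a group $H$ as above of rank $a+|\la|$, the group $\Sp_{2b}(q)$, and a general linear or unitary group of degree $|\la_y|$ for each $y$. On these factors take $\rho_{a,\la}$, the trivial character, and the unipotent characters labelled by the $\la_y$.

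Let $\chi_\bm\in\Irr(G)$ correspond to their product under Jordan decomposition \cite[13.23]{DM}. This bijection preserves multiplicities in Deligne--Lusztig characters up to a common sign. As $f$ is uniform, \eqref{eq:DL} gives
\begin{equation}\label{eq:product}
\Psi(\chi_\bm)=\pm\,U_{a,\la}\,Z_b\prod_ys_{\la_y}(y).
\end{equation}
In particular, each factor has integer coefficients. We put
$$c=P_{1,-}(0),\qquad c'=P_{1,-}(N/2),\qquad X_m=U_{0,(m)} .$$
By Lemma~\ref{lem:unip}, $P_{1,+}(0)=c+2X_1$.

To speak of constant and linear terms, we set $\xi_0=1$. We regard a linear term $\sum_{i\ge1}v(i)\xi_i$ with $v$ periodic as a function $v$ on $\Z$. Let $1_{d,\eps;k}$ be the indicator function of the $\Gamma$-orbit of $k$ modulo $N_{d,\eps}$. Expanding the product $\prod_{j<d}g(t^{q^j})$, we find that the first component of $P_{d,\eps}(k)$ has
\begin{equation}\label{eq:linear}
\text{constant term }\delta_{k,0}\qquad\text{and}\qquad\text{linear term }\frac{2d}{|\Gamma k|}\,1_{d,\eps;k}.
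\end{equation}
(In the symplectic case the first component is the series itself.) The second component is obtained by replacing $k$ by $k+N/2$. So in the orthogonal case $c$ has constant terms $(1,0)$, while $c'$ and $Z_b$, $b\ge1$, have constant terms $(0,1)$.

\begin{lemma}\label{lem:linear}
The series $h_m(y)$ and $X_m$, $m\ge1$, have zero constant terms. In the first component the following holds.
\begin{enumerate}[{\rm(1)}]
\item If $y$ has level $(e,\eps)$, then $h_m(y)$ has the linear term $1_{em,\eps^m;yN}$.
\item The linear term of $X_m$ is $1_{m,+;0}$ plus an integral combination of the $1_{d,\eps;0}$ with $(d,\eps)<(m,+)$.
\end{enumerate}
Both statements hold in the second component with all residues shifted by $N/2$.
\end{lemma}

\begin{proof}
As $h_m=p_m/m+(\text{products of power sums})$, the claims on $h_m(y)$ follow from \eqref{eq:linear}. The first constant term of $X_m$ is $h_m[0]=0$, by Lemma~\ref{lem:unip} with $z=1$ and $X=0$. By the chain rule, the coefficient of $1_{d,\eps;0}$ in the linear term is $2d$ times the derivative of $\pm\ch\rho_{0,(m)}$ with respect to $\pi_{d,\eps}$ at $(1,1,\dots)$. This is the integer $\pm\langle\rho_{0,(m)},R_L^H(1)\rangle$, where $L$ is the product of $T_{d,\eps}$ and the group of the same type as $H$ of rank $m-d$. For $(d,\eps)=(m,+)$ it equals $1$, because $p_m[X]$ has the coefficient $1/m$ in $h_m[X]$.

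In the second component all $P_{d,\eps}(0)$ have zero constant term. So only the terms $\pi_{m,\pm}$ contribute, and they give the same coefficients as before.
\end{proof}

\section{The ring of power series}\label{sec:ring}

Let $\cL_n$ be the group of all rational combinations of products \eqref{eq:DL} of degree $n$ that have integer coefficients. Then $\cL=\bigoplus_n\cL_n$ is a ring. It contains $\Psi(\chi)$ for every virtual character $\chi$, and $\cL_n$ has rank at most $l_n$.

Let $\cG$ consist of $c$, all $X_m$, and all $h_m(y)$ other than
$$h_1(y)\quad(y\in\Pi)\qquad\text{and}\qquad h_2(y_m)\quad(m\ge1).$$
By Lemma~\ref{lem:linear}, each member of $\cG\setminus\{c\}$ has a level and an orbit attached to it; for $X_m$ these are $(m,+)$ and $\{0\}$. By Proposition~\ref{prop:Y}, the members of level $(d,\eps)$ with $d\ge2$ correspond bijectively to the $\Gamma$-orbits on $\Z/N$ not meeting $Y_{d,\eps}$.

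Over $\C$, the space $V(\cD_{d,\eps})$ is spanned by the characters $k\mapsto e^{2\pi ikk'/N}$ with $k'$ not primitive. So $|Y_{d,\eps}|$ is the number of non-primitive orbits. Consequently, for $d\ge2$ the number of members of $\cG$ of degree $d$ is the number of generic orbits of degree $d$. In degree $1$ there are two more, namely $c$ and $X_1$. Thus the monomials of degree $n$ in $\cG$ are as numerous as the characteristic polynomials of elements of $\Sp_{2n}(q)$, and there are $q^n$ of them.

\begin{prop}\label{prop:indep}
The first components of the monomials of degree $n$ in $\cG$ are linearly independent modulo every prime. In the orthogonal case the same holds for the second components of the monomials in $\cG'=(\cG\setminus\{c\})\cup\{c'\}$.
\end{prop}

\begin{proof}
The term of lowest order in a monomial is the product of the linear terms of its factors other than $c$ (or $c'$). So it suffices to show that the linear terms of the members of $\cG\setminus\{c\}$ are independent over every field. Take a nontrivial relation among the first components, and let $(d,\eps)$ be the last level involved.

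Suppose $d\ge2$. The members of this level contribute a nonzero invariant function $v\in V(N_{d,\eps})$ vanishing on $Y_{d,\eps}$. By Lemma~\ref{lem:linear}, the relation puts $v$ into the sum of the spaces $V(N')$ for the earlier levels. Each $\gcd(N_{d,\eps},N')$ divides a member of $\cD_{d,\eps}$: its reciprocal is either not generic or has as its level a sublevel of both levels. So $v\in V(\cD_{d,\eps})$ by \eqref{eq:gcd}, contradicting exactness.

Suppose $d=1$. The linear term of $X_1$ is $1_{1,+;0}-1_{1,-;0}$. So the relation reads $v_++v_-=0$, where $v_\pm\in V(N_{1,\pm})$ vanishes at $N_{1,\pm}/2$. Both functions have period $2$. As $N_{1,+}/2$ is even and $N_{1,-}/2$ is odd, they are zero, and the relation is trivial.

For the second components and $d\ge2$ we argue in the same way with the exact set $Y_{d,\eps}+N/2$. For $d=1$ we now have $v_\pm(0)=0$ and $v_+(N_{1,+}/2)=-v_-(N_{1,-}/2)$, and again period $2$ forces $v_\pm=0$.
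\end{proof}

Put $\tau=\frac12(F_{1,+}(-1)-F_{1,-}(-1))$ and $\tau'=\frac12(F_{1,+}(-1)+F_{1,-}(-1))$. Using $F_{1,+}(1)=F_{1,-}(1)$ we obtain
$$\tau=\sum_{k\text{ odd}}P_{1,-}(k)-\sum_{k\text{ odd}}P_{1,+}(k),\qquad\tau'=\sum_{k\text{ even}}P_{1,-}(k)-\sum_{k\text{ odd}}P_{1,+}(k).$$
So $\tau-c'$ and $\tau'-c$ are integral combinations of the $h_1(y)$ with $d(y)=1$. In the symplectic case $\tau=0$. In the orthogonal case $\tau=(0,g(-1))$ and $\tau'=(g(-1),0)$, so $\tau\tau'=0$.

A \emph{reduced monomial} is a monomial in $\cG$ in the symplectic case, and a monomial in $\cG\cup\{c'\}$ not divisible by $cc'$ in the orthogonal case.

\begin{theorem}\label{thm:ring}
The reduced monomials of degree $n$ form a $\Z$-basis of $\cL_n$, which has rank $l_n$. Moreover, $\Psi(\chi)=0$ if and only if $D\chi$ vanishes on the semisimple classes.
\end{theorem}

\begin{proof}
Any $l_n$ elements of $\cL_n$ that are independent modulo every prime form a basis. In the symplectic case Proposition~\ref{prop:indep} provides them.

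In the orthogonal case take the monomials of degree $n$ in $\cG$, together with $\tau$ times the monomials of degree $n-1$ in $\cG'$. Looking at the first and then at the second component, we see that these $q^n+q^{n-1}$ elements are independent modulo every prime. Hence $\cG\cup\{c'\}$ generates $\cL$. The relation $\tau\tau'=0$ rewrites $cc'$ in terms of lower degree in $c$ and $c'$. So the $l_n$ reduced monomials span $\cL_n$ and form a basis.

The last assertion follows by comparing ranks.
\end{proof}

\section{The basic sets}\label{sec:basic}

We call $h_m(y)\in\cG$ \emph{heavy} if $y$ has type $-$ or degree $1$. Let $I$ be the ideal of $\cL$ generated by the heavy elements. It is spanned by the reduced monomials with a heavy factor, because the rewriting above preserves such a factor. In particular $\cL/I$ is torsion-free. We have $c'\in I$ in the symplectic case, and $cc'\in I$ in both cases. Let $X$ be the formal alphabet with $h_m[X]=X_m$.

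\begin{lemma}\label{lem:modI}
The following congruences hold modulo $I$.
\begin{enumerate}[{\rm(1)}]
\item $F_{d,-}(t)\equiv c^d+(c')^d\nu(t)$. In particular $P_{d,-}(0)\equiv c^d$, and $h_1(y)\equiv0$ for all generic $y$ of type $-$.
\item $U_{a,\la}\equiv h_a[X+c]\,s_\la[X]$.
\item $h_2(y_1)+(c-c')X_1+2X_1^2\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\C\otimes\cL/I$. Clearly $F_{1,-}\equiv c+c'\nu$. From $F_{1,+}(1)=F_{1,-}(1)$ we get
\begin{equation}\label{eq:F1}
F_{1,+}\equiv(c+2X_1)+(c'-2X_1)\,\nu .
\end{equation}
Recall that $\nu(-1)=1$ on $T_{d,+}$ and $\nu(-1)=-1$ on $T_{d,-}$.

(1) Let $d\ge2$ and use induction. We have
$$F_{d,-}(1)=F_{1,-}(1)^d,\qquad F_{d,-}(-1)=F_{1,-}(-1)\,F_{1,+}(-1)^{d-1}.$$
For a proper sublevel $(e,-)$ the quotient $d/e$ is odd, and $F_{d,-}=F_{e,-}^{d/e}$ on $T_{e,-}$. Since $cc'\equiv0$, the claim holds for all $t$ whose order divides a member of $\cD_{d,-}$. This says that the invariant function
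$$u(k)=P_{d,-}(k)-c^d\delta_{k,0}-(c')^d\delta_{k,N/2}$$
satisfies $\sum_ku(k)v(k)\equiv0$ for all $v\in V(\cD_{d,-})$.

If the orbit of $k$ does not meet $Y_{d,-}$, then $u(k)=p_m(y)$ for a generic $y$ of type $-$. If $m=1$, this is heavy. If $m>1$, it is a polynomial without constant term in $h_1(y)$, which lies in $I$ by induction, and in the heavy elements $h_j(y)$, $j\ge2$. So $u$ is supported on $\Gamma Y_{d,-}$. An invariant $v$ can take arbitrary values on the exact set $Y_{d,-}$, and hence $u\equiv0$.

(2) Define an alphabet $\tilde X$ by $P_{d,+}(0)=c^d+2p_d[\tilde X]$. By (1) and Lemma~\ref{lem:unip} we have $U_{a,\la}\equiv h_a[\tilde X+c]\,s_\la[\tilde X]$. In particular $X_m\equiv h_m[\tilde X]$, and the claim follows.

(3) On the subgroup $T_{1,\eps}$ of $T_{2,+}$ we have $F_{2,+}=F_{1,\eps}^2$. The mean of $F_{2,+}$ over this subgroup is
$$P_{2,+}(0)+P_{2,+}(N/2)+2\sum_yp_2(y),$$
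where $y$ runs over the orbits of level $(1,-\eps)$. Subtract the mean for $\eps=-$ from the mean for $\eps=+$. As $p_2=2h_2-h_1^2$, the result is congruent to $-4h_2(y_1)$. By \eqref{eq:F1} it is also congruent to
$$(c+2X_1)^2+(c'-2X_1)^2-c^2-(c')^2=4(c-c')X_1+8X_1^2.\qedhere$$
\end{proof}

We call a label $\bm=(a,b,\la,(\la_y))$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[(A1)]
\item $ab=0$.
\item If $\la$ has a part $1$, then $a=0$ in the symplectic case, and $a\le1$, $b=0$ in the orthogonal case.
\item If $y\in\Pi$, then $\la_y$ has no part $1$.
\item If $y=y_m$ with $m\ge2$, then $\la_y$ has no part $2$.
\end{enumerate}
Let $\chi_\bm^*$ be the irreducible character $\pm D\chi_\bm$.

\begin{theorem}\label{thm:main}
Let $q$ be a power of an odd prime $p$, and let $G$ be $\Sp_{2n}(q)$ or $\SO_{2n+1}(q)$ with $n\ge1$. Then the characters $\chi_\bm^*$, for the admissible labels $\bm$ of size $n$, form a $p$-basic set of $G$.
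\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ring} it suffices to show that there are $l_n$ admissible labels and that the $\Psi(\chi_\bm)$ span $\cL_n$. Only elements of degree at most $n$ will be considered.

Let $\cE$ be the polynomial ring over $\Z$ on symbols $c$, $X_m$, all $h_m(y)$, and in the orthogonal case $c'$. It maps onto $\cL$. For an admissible label $\bm$ consider the elements
$$h_\bm=c^a(c')^b\,h_\la[X]\prod_yh_{\la_y}(y),\qquad s_\bm=c^a(c')^b\,s_\la[X]\prod_ys_{\la_y}(y)$$
of $\cE$.

\smallskip
\emph{Step 1: the number of labels.} Compare the monomials $h_\bm$ with the reduced monomials. The variables other than $c$, $c'$, $X_1$ and $h_2(y_1)$ occur freely in both families or in neither. In the $h_\bm$, the four remaining variables contribute the generating function
$$\frac{1+t}{1-t}\cdot\frac1{1-t^2}\qquad\text{or}\qquad\frac{(1+t)^2}{1-t}\cdot\frac1{1-t^2}$$
in the two cases. In the reduced monomials they contribute $1/(1-t)^2$ or $(1+t)/(1-t)^2$, which is the same. So there are $l_n$ admissible labels of size $n$.

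\smallskip
\emph{Step 2: weights.} Choose positive real numbers $\omega$ and $\omega_y$ with $n\omega<1$ such that
\begin{itemize}
\item $\omega_y=1$ for $y\notin\Pi$;
\item $n\omega<\omega_y<1$ for $y\in\Pi$ of type $-$, and $\omega_y<\omega/2$ for $y\in\Pi$ of type $+$;
\item among the members of $\Pi$ of one type, larger degree means strictly smaller $\omega_y$;
\item $\omega_{y_m}<\omega_y$ for all other $y\in\Pi$ of level $(m,+)$.
\end{itemize}
Give $c$ and $c'$ the weight $0$, give $X_m$ the weight $m\omega$, and give $h_m(y)$ the weight $m\omega_y$. Then $s_\bm$ is homogeneous for the weight, and heavy elements have weight greater than $n\omega$.

Let $J$ be the ideal of $\cE$ generated by the elements
$$h_1(y)\quad(y\in\Pi),\qquad h_2(y_m)\quad(m\ge2),$$
together with $cX_1$ in the symplectic case, and $cc'$ and $(c-c')X_1$ in the orthogonal case. We claim that in $\cL$ each of these generators equals an integral combination of monomials of strictly larger weight. For $cc'$ this holds because $cc'\in I$. For $cX_1$ and $(c-c')X_1$ it follows from Lemma~\ref{lem:modI}(3).

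Let $y\in\Pi$ have type $-$. By Lemma~\ref{lem:modI}(1), $h_1(y)$ is a combination of reduced monomials with a heavy factor $h_j(y')$. Either $y'\notin\Pi$, or $j\ge2$ and $d(y')<d(y)$. In both cases $\omega_{y'}>\omega_y$.

Now consider $h_1(y)$ for $y\in\Pi$ of type $+$, and $h_2(y_m)$. Their constant terms vanish, so pure powers of $c$ or $c'$ do not occur in their expansions in reduced monomials. Each monomial that occurs thus has a factor in $\cG\setminus\{c\}$. This factor either has weight at least $\omega$, which suffices, or is $h_j(y')$ with $y'\in\Pi$ of type $+$ and $j\ge2$. In the case of $h_1(y)$ we then have $d(y')<d(y)$. In the case of $h_2(y_m)$ we have $d(y')\le m$ and $y'\ne y_m$. The claim follows from the choice of the weights.

\smallskip
\emph{Step 3: the $s_\bm$ span $\cE/J$.} In the orthogonal case we have $c'X_1\equiv cX_1$ and $c^2X_1\equiv(c')^2X_1\equiv0$ modulo $J$. So every monomial of $\cE$ lies in $J$, or is one of the $h_\bm$, or has $(a,b)=(0,1)$ and is congruent to an $h_\bm$ with $(a,b)=(1,0)$. In the symplectic case only the first two possibilities occur.

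A Schur function $s_\mu$ is $h_\mu$ plus an integral combination of the $h_\kappa$ with $\kappa$ strictly dominating $\mu$. By downward induction on dominance, first for $b=0$ and then for $b>0$, every $h_\bm$ is congruent to an integral combination of the $s_{\bm'}$. As $J$ is homogeneous, this holds in each degree and each weight.

\smallskip
\emph{Step 4: conclusion.} By Lemma~\ref{lem:modI}(2), $U_{a,\la}$ is the image of $c^as_\la[X]$ plus terms of larger weight. In view of its constant terms, $Z_b$ is the image of $(c')^b$ plus terms of positive weight. So by \eqref{eq:product}, $\pm\Psi(\chi_\bm)$ is the image of $s_\bm$ plus terms of larger weight.

By Steps 2 and 3, the image in $\cL_n$ of any monomial is therefore an integral combination of the $\Psi(\chi_\bm)$ and of images of monomials of larger weight. Only finitely many weights occur in degree $n$. Downward induction on the weight shows that the $\Psi(\chi_\bm)$ span $\cL_n$.
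\end{proof}

\begin{example}
For $\Sp_2(q)$ the basic set consists of all irreducible characters except the four of degrees $(q\pm1)/2$.

For $\Sp_4(3)$ we have $Q=-3$. The generic orbits of degree at most $2$ are those of $y_1=\frac14$, $y_2=\frac18$, $\frac15$ and $\frac1{10}$. Only $y_2$ lies in $\Pi$. The nine admissible labels and the degrees of their characters are as follows.
$$\begin{array}{l|l}
\text{nonzero entries of }\bm&\chi_\bm^*(1)\\ \hline
a=2;\quad\la=(2);\quad\la=(1^2)&81;\ 15;\ 1\\
\la_{1/4}=(1)\text{ with }a=1\text{ or with }\la=(1)&60;\ 20\\
\la_{1/4}=(2);\quad\la_{1/4}=(1^2)&60;\ 20\\
\la_{1/5}=(1);\quad\la_{1/10}=(1)&64;\ 64
\end{array}$$
\end{example}

\begin{rem}
By Theorems~\ref{thm:ring} and~\ref{thm:main}, the map $\Psi D$ induces an isomorphism $\Z\IBr(G_n)\to\cL_n$. Thus $\bigoplus_n\Z\IBr(\Sp_{2n}(q))$ is a polynomial ring over $\Z$ on the set $\cG$. For the groups $\SO_{2n+1}(q)$ we get the quotient of a polynomial ring by the single quadric $\tau\tau'$.
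\end{rem}

\section{Applications to other primes and complementary submatrices}\label{sec:appl}

\begin{cor}\label{cor:hiss}
Let $q$ be odd. The groups $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ have an $\ell$-basic set for every prime $\ell$. The group $\PSp_{2n}(q)$ has an $\ell$-basic set for every odd prime $\ell$.
\end{cor}

\begin{proof}
For $\ell=p$ this is Theorem~\ref{thm:main}. For odd $\ell\ne p$, the Lusztig series of $\ell'$-elements form a basic set \cite{GH,G2}.

Let $\ell=2$. The centralizers of semisimple elements of odd order in the dual group are Levi subgroups. So by \cite{BR} every $2$-block is Morita equivalent, over a $2$-adic ring, to a unipotent block of a Levi subgroup. Such a subgroup is a product of general linear and unitary groups and a group $G_m$. The unipotent $2$-blocks of these factors have basic sets by \cite{GH,G3,Ch}.

Finally, for odd $\ell$ the characters of $\PSp_{2n}(q)$ form a union of $\ell$-blocks of $\Sp_{2n}(q)$.
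\end{proof}

The duality of \cite[Section 2]{BO} now gives a basic set on the remaining classes. Let $\cB$ be the basic set of Theorem~\ref{thm:main}, and let $s$ run over representatives of the semisimple classes of $G$.

\begin{cor}
The characters in $\Irr(G)\setminus\cB$ form a basic set for the character restrictions to the non-semisimple classes. The Cartan matrices of the two basic sets both have determinant $\prod_s|C_G(s)|_p$, and
$$\bigl|\det\bigl(\chi(s)\bigr)_{\chi\in\cB,\,s}\bigr|^2=\prod_s|C_G(s)|_{p'} .$$
\end{cor}

\begin{proof}
We include the short argument, since the character table need not be real. For $\psi\notin\cB$ write $\psi=\sum_{\chi\in\cB}d_{\psi\chi}\chi$ on the semisimple classes, with $d_{\psi\chi}\in\Z$. By column orthogonality, $\chi+\sum_\psi d_{\psi\chi}\psi$ vanishes on the other classes, for each $\chi\in\cB$. So the restrictions of the $\psi$ to those classes span all character restrictions over $\Z$, and by their number they form a basis.

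With $\hat D=(d_{\psi\chi})$, the two Cartan matrices are $1+\hat D^t\hat D$ and $1+\hat D\hat D^t$, which have the same determinant. The first is unimodularly equivalent to the usual Cartan matrix, whose determinant is $\prod_s|C_G(s)|_p$ by Brauer's theorem. The last formula then follows from column orthogonality on the semisimple classes.
\end{proof}

\end{document}
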